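\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\sg}{\Sigma}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ln}[2]{\|#1\|_{L_{#2}}}

\title{A Short Proof of the Bayesian Minimax Rate for\\
Unconstrained Covariance Matrices under Spectral Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee and Lee showed that the Bayesian minimax rate for a $p\times p$ normal
covariance matrix under the squared spectral norm is $\min(p/n,1)$, and that an
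inverse-Wishart prior attains it when $p\le n/2$. We give a short and
self-contained proof of their theorem for all rates of $p$. Under the joint law
of the data and a posterior draw, each quadratic form of the draw is an explicit
function of two independent chi-square variables. One moment of this scalar,
averaged over a Gaussian direction, gives the upper bound. No eigenvalue tail
bound, covering argument or truncation is needed. The lower bound uses one
column of the matrix. The proof also determines how the rate depends on the
eigenvalue bounds of the parameter space.
\end{abstract}

\noindent Key words: Bayesian minimax rate; Chi-square moments; Inverse-Wishart
prior; Spectral norm.

\section{Introduction}

Many multivariate procedures depend on a covariance matrix through its
eigenvalues and eigenspaces, and errors in these are controlled by the spectral
norm. For a normal sample of size $n$ in dimension $p$, the usual Bayesian
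analysis of the covariance matrix starts from the conjugate inverse-Wishart
prior. It is natural to ask whether another prior can do substantially better
when $p$ grows with $n$.

Lee and Lee \cite{lee18} answered this question. They measured a prior by its
P-risk, the posterior expected loss averaged over the data. Under the squared
spectral norm, they showed that the best possible rate is $\min(p/n,1)$ and that
the inverse-Wishart prior attains it when $p\le n/2$. Their lower bound tests a
multiple of the identity against a mixture of spiked matrices, and evaluates a
chi-square divergence by a limit theorem for moment generating functions. Their
upper bound separates the posterior error from the sampling error at an
intermediate estimator. It then combines a covering of the sphere, a scalar
large deviation bound, tail bounds for both extreme eigenvalues of a Wishart
matrix \cite{vershynin12}, and moment estimates on the events where these
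eigenvalues are atypical.

The conjugate posterior has also been studied for related purposes. Gao and Zhou
\cite{gao16} obtained its contraction as a step toward Bernstein--von Mises
theorems. Silin \cite{silin17} and Silin and Spokoiny \cite{silinspok17} derived
high-probability bounds by comparing a posterior draw with the sample covariance
matrix. Lee, Lee and Lee \cite{lee20} extended the P-risk theory to banded
matrices. Recently, Kim and Lee \cite[Lemma S6.2]{kim26} bounded a spectral norm
moment of an inverse-Wishart matrix in a factor model, again by isolating the
event that a Wishart matrix has a small eigenvalue. The P-risk bounds known to
us all rest on matrix tail bounds. These need extra care in expectation, because
an inverse-Wishart matrix has only finitely many moments.

In this paper, we prove the theorem of \cite{lee18} without such bounds. Let
$\sg_0$ be the true covariance matrix and let $\sg$ be a draw from the posterior
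of the $IW_p(\nu,A)$ prior. We treat the sampling error and the posterior error
together. For each fixed unit vector $v$,
\begin{equation}\label{key}
v^T\sg v=\frac{v^TAv+(v^T\sg_0v)\,U}{V},\qquad
U\sim\chi^2_n,\quad V\sim\chi^2_{n+\nu-p+1},
\end{equation}
with $U$ and $V$ independent. Moreover, for any random symmetric matrix, the
$L_q$ norm of its spectral norm exceeds the largest $L_q$ norm of its quadratic
forms by a factor of at most $2e(1+p/q)$. We take $q$ to be a small multiple of
$p$. Then this factor is bounded, and \eqref{key} still has enough moments. The
upper bound is thereby reduced to a calculation with two chi-square variables.

The ingredients have precedents. The law of a quadratic form of an
inverse-Wishart matrix is classical \cite[Theorem 3.2.12]{muirhead82}. Barvinok
\cite{barvinok02} estimated suprema of polynomials on the sphere by high
moments, and Lata{\l}a and Nayar \cite{latala20} proved a general comparison
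between strong and weak moments of random vectors. Zhivotovskiy
\cite{zhivotovskiy21} and Bahmani \cite{bahmani25} bounded norms of random
matrices by averaging over directions instead of using nets.
Lemma~\ref{lem:avg} is an elementary instance of these ideas. The lower bound is
Assouad's method \cite{assouad83} in its Hellinger form
\cite[Chapter 2]{tsybakov09}; Cai, Zhang and Zhou \cite{cai10} applied that
method to covariance matrices under the spectral norm. Our contribution is to
apply the moment comparison once, to $\sg-\sg_0$ under the joint law, which
removes the random matrix theory from the problem. All the lemmas are proved
below.

Section~\ref{sec:prel} fixes the setting and the notation.
Section~\ref{sec:main} states the theorem and a refinement, and
Section~\ref{sec:disc} contains a brief discussion. The proofs are in
Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prel}

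\subsection{The Model and the Prior}

The data $\bfX_n=(X_1,\ldots,X_n)$ follow
\begin{equation}\label{model}
X_1,\ldots,X_n\mid\sg\ \overset{iid}{\sim}\ N_p(0,\sg),
\end{equation}
where $p=p_n$ is any sequence of positive integers. For a real number $\nu>p-1$
and a positive definite matrix $A$, the distribution $IW_p(\nu,A)$ has density
proportional to $\det(\sg)^{-(\nu+p+1)/2}\exp\{-\tr(A\sg^{-1})/2\}$ on the
positive definite matrices. Multiplying by the likelihood gives the posterior
\begin{equation}\label{post}
\sg\mid\bfX_n\ \sim\ IW_p(n+\nu,B),\qquad B=A+\sum_{i=1}^nX_iX_i^T .
\end{equation}

\subsection{Norms and Notations}

We write $|x|$ for the Euclidean norm of a vector, and $\|M\|$ and $\|M\|_F$ for
the spectral and Frobenius norms of a matrix. The standard basis of $\bbR^p$ is
$e_1,\ldots,e_p$. For a random matrix or scalar $M$, we put
\[
\Ln{M}{q}=(\bbE\|M\|^q)^{1/q}.
\]
The letter $Z$ always denotes a standard normal variable. Chi-square
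distributions may have any positive real number of degrees of freedom. The
relation $a_n\asymp b_n$ means that $a_n/b_n$ stays between two positive
constants for all large $n$.

\subsection{The Parameter Space and the P-risk}

For $0<\tau_1<\tau_2$, let $\cC(\tau_1,\tau_2)$ be the set of symmetric
$p\times p$ matrices with all eigenvalues in $[\tau_1,\tau_2]$. Let $\Pi_n$ be
the set of all priors for $\sg$. Following \cite{lee18}, the P-risk of
$\pi\in\Pi_n$ at $\sg_0$ is
\[
\cR(\sg_0,\pi)=\bbE_{\sg_0}\bbE^{\pi}\big(\|\sg-\sg_0\|^2\mid\bfX_n\big),
\]
and the Bayesian minimax rate is the order of
$\inf_\pi\sup_{\sg_0}\cR(\sg_0,\pi)$. We regard the two expectations as one. The
\emph{joint law} of $(\bfX_n,\sg)$ is obtained by drawing $\bfX_n$ from
$N_p(0,\sg_0)^{\otimes n}$ and then $\sg$ from $\pi(\cdot\mid\bfX_n)$. Under
this law, $\cR(\sg_0,\pi)=\Ln{\sg-\sg_0}{2}^2$.

\section{Bayesian Minimax Rate under Spectral Norm}\label{sec:main}

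The prior proposed in \cite{lee18} is
\begin{equation}\label{prior}
\pi_n=\begin{cases}IW_p(\nu_n,A_n), & p\le n/2,\\
\delta_{I_p}, & p>n/2,\end{cases}
\end{equation}
where $\nu_n>p-1$, $A_n$ is positive definite and $\delta_{I_p}$ is the point
mass at the identity. Conditions on $\nu_n$ and $A_n$ matter only for those $n$
with $p\le n/2$. The following is Theorem 3.1 in the arXiv version of
\cite{lee18}.

\begin{theorem}[Lee and Lee]\label{thm:main}
Fix $0<\tau_1<\tau_2$. In the model \eqref{model},
\[
\inf_{\pi\in\Pi_n}\ \sup_{\sg_0\in\cC(\tau_1,\tau_2)}\cR(\sg_0,\pi)
\ \asymp\ \min\Big(\frac pn,1\Big).
\]
This rate is attained by the prior \eqref{prior} whenever $\nu_n^2=O(np)$ and
$\|A_n\|^2=O(np)$.
\end{theorem}

The bounds in our proof are not asymptotic, so $\tau_1$ and $\tau_2$ may vary
with $n$. This gives a sharper statement at no extra cost.

\begin{corollary}\label{cor}
For $n\ge32$, $p\ge1$ and $0<\tau_1<\tau_2$, the quantity
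$\inf_{\pi\in\Pi_n}\sup_{\sg_0\in\cC(\tau_1,\tau_2)}\cR(\sg_0,\pi)$ lies between
two positive absolute constants times
\[
\min\Big\{(\tau_2-\tau_1)^2,\ \tau_2^2\,\frac pn\Big\}.
\]
\end{corollary}

\begin{remark}
A remark in \cite{lee18} gives the lower bound $\tau_2^2\min(p/n,1)$ for varying
$\tau_1$ and $\tau_2$. Corollary~\ref{cor} recovers it when $\tau_1/\tau_2$ stays
away from $1$, and shows how it changes otherwise.
\end{remark}

\begin{remark}
The upper bound argument in the arXiv version of \cite{lee18} is written out for
the first moment of $\|\sg-\sg_0\|$. Our argument treats the second moment
directly. It makes no use of $\tau_1$, and it allows the threshold $n/2$ in
\eqref{prior} to be raised to $n$.
\end{remark}

\section{Discussion}\label{sec:disc}

The dimension enters the upper bound in two places: the degrees of freedom
$n+\nu-p+1$ in \eqref{key}, and the order $q$ of the moment. Since $\nu>p-1$,
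the degrees of freedom exceed $n$, so moments of order up to a multiple of $n$
are available. A moment of order $q\asymp p$ is enough to control all directions
at once, and the fluctuation of \eqref{key} in $L_q$ is of order $\sqrt{q/n}$.
This explains the rate $p/n$. We have not tried to optimize the constants, and
we have not revisited the results of \cite{lee18} for other losses or for the
precision matrix.

\appendix
\section{Proof of Theorem \ref{thm:main}}\label{app}

Theorem~\ref{thm:main} follows from a lower bound and an upper bound, which are
proved in the two subsections below.

\begin{theorem}\label{thm:low}
For all $n,p\ge1$, $0<\tau_1<\tau_2$ and $\pi\in\Pi_n$,
\[
\sup_{\sg_0\in\cC(\tau_1,\tau_2)}\cR(\sg_0,\pi)\ \ge\
\frac1{200}\min\Big\{(\tau_2-\tau_1)^2,\ \tau_2^2\,\frac pn\Big\}.
\]
\end{theorem}

\begin{theorem}\label{thm:up}
Let $n\ge32$, $p\le n$ and $\pi=IW_p(\nu,A)$. There is an absolute constant $C$
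such that, for every positive definite $\sg_0$,
\[
\cR(\sg_0,\pi)^{1/2}\ \le\ C\left\{\|\sg_0\|\sqrt{\frac pn}
+\frac{\|A\|+(\nu-p+1)\|\sg_0\|}{n}\right\}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bound in Theorem~\ref{thm:low} is at least
$(\tau_2-\tau_1)^2\min(p/n,1)/200$. Now take the prior \eqref{prior}. If
$p\le n/2$, then $\nu_n-p+1\le\nu_n$, and $\nu_n/n$ and $\|A_n\|/n$ are
$O(\sqrt{p/n})$. Hence Theorem~\ref{thm:up} gives $\cR(\sg_0,\pi_n)=O(p/n)$
uniformly on $\cC(\tau_1,\tau_2)$. If $p>n/2$, then
$\cR(\sg_0,\pi_n)=\|I_p-\sg_0\|^2\le2(1+\tau_2)^2\min(p/n,1)$. The conditions on
the prior are met, for instance, by $\nu_n=p$ and $A_n=I_p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The lower bound is Theorem~\ref{thm:low}. The point mass at
$(\tau_1+\tau_2)I_p/2$ has P-risk at most $(\tau_2-\tau_1)^2/4$, which settles
the case $p>n$. If $p\le n$, we may also use $IW_p(p,\tau_2I_p)$, whose P-risk
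is at most $9C^2\tau_2^2p/n$ by Theorem~\ref{thm:up}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:low}}

\begin{proof}
Put
\[
\delta=\frac1{10}\min\Big\{\frac{\tau_2-\tau_1}{\sqrt p},\frac{\tau_2}{\sqrt n}\Big\},
\qquad
\sg_\theta=\frac{\tau_1+\tau_2}{2}I_p+\delta(\theta e_1^T+e_1\theta^T),
\quad\theta\in[-1,1]^p .
\]
The second summand has norm at most $2\delta\sqrt p\le(\tau_2-\tau_1)/5$. So
$\sg_\theta\in\cC(\tau_1,\tau_2)$ and $\|\sg_\theta^{-1}\|\le4/\tau_2$.

Let $r_j(\theta)$ be the mean square of the $(j,1)$ entry of $\sg-\sg_\theta$,
under the joint law with true covariance $\sg_\theta$. The spectral norm
dominates the length of the first column, so
$\cR(\sg_\theta,\pi)\ge\sum_{j=1}^pr_j(\theta)$. We claim that
\begin{equation}\label{pair}
\tfrac12\{r_j(\theta^+)+r_j(\theta^-)\}\ \ge\ \delta^2/2
\end{equation}
whenever $\theta^\pm\in\{-1,1\}^p$ differ only in that $\theta_j^\pm=\pm1$.
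Given \eqref{pair}, each $r_j$ has average at least $\delta^2/2$ over
$\{-1,1\}^p$. Hence $\cR(\sg_\theta,\pi)\ge p\delta^2/2$ for some $\theta$,
which is the assertion.

To prove \eqref{pair}, let $f_\pm$ be the densities of $\bfX_n$ under
$\sg_{\theta^\pm}$, and let $\rho=\int\sqrt{f_+f_-}\,dx$. The $(j,1)$ entries
$t_\pm$ of $\sg_{\theta^\pm}$ are at least $2\delta$ apart, so
$2\delta\le|\sg_{j1}-t_+|+|\sg_{j1}-t_-|$. Integrate this against
$\sqrt{f_+(x)f_-(x)}\,\pi(d\sg\mid x)\,dx$. The Cauchy--Schwarz inequality gives
\[
2\delta\rho\le\sqrt{r_j(\theta^+)}+\sqrt{r_j(\theta^-)},
\]
so the left side of \eqref{pair} is at least $\delta^2\rho^2$.

It remains to show that $\rho^2\ge1/2$. Write $\sg_{\theta^\pm}=\bar\sg\pm D$,
where $\bar\sg=\sg_{(\theta^++\theta^-)/2}$ and $D=\delta(e_je_1^T+e_1e_j^T)$.
The eigenvalues $h_1,\ldots,h_p$ of $\bar\sg^{-1/2}D\bar\sg^{-1/2}$ satisfy
\[
\sum_{i=1}^ph_i^2\le\|\bar\sg^{-1}\|^2\|D\|_F^2
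\le\frac{64\delta^2}{\tau_2^2}\le\frac{0.64}{n}.
\]
A linear change of variables leaves $\rho$ unchanged and makes the two
covariance matrices diagonal, with entries $1\pm h_i$. For the densities of
$N(0,1+h)$ and $N(0,1-h)$, the integral of the geometric mean is
$(1-h^2)^{1/4}$. Therefore
\[
\rho^4=\prod_{i=1}^p(1-h_i^2)^n\ge1-n\sum_{i=1}^ph_i^2>\frac14 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:up}}

The first two lemmas are standard facts about chi-square variables. The third
passes from quadratic forms to the spectral norm.

\begin{lemma}\label{lem:iw}
If $\sg\sim IW_p(m,B)$ and $v\ne0$, then $v^TBv/v^T\sg v\sim\chi^2_{m-p+1}$.
\end{lemma}

\begin{proof}
For invertible $T$, we have $T\sg T^T\sim IW_p(m,TBT^T)$. So we may assume that
$B=I_p$ and $v=e_1$. Then $W=\sg^{-1}$ has density proportional to
$\det(W)^{(m-p-1)/2}e^{-\tr W/2}$. Partition $W$ after its first row and column,
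and put $V=1/\sg_{11}=W_{11}-W_{12}W_{22}^{-1}W_{21}$. Replacing the coordinate
$W_{11}$ by $V$ has Jacobian one. In the new coordinates, $W$ is positive
definite exactly when $V>0$ and $W_{22}$ is positive definite. Also
$\det W=V\det W_{22}$, and $\tr W-V$ does not involve $V$. The density thus
factorizes, and its factor in $V$ is $V^{(m-p-1)/2}e^{-V/2}$.
\end{proof}

\begin{lemma}\label{lem:chi}
Let $U\sim\chi^2_r$ and let $j$ be a positive integer. Then
$\Ln{U}{j}\le r+j-1$. If $j$ is even and $j\le r/4$, then also
\[
\Ln{1/U}{j}\le2/r\qquad\text{and}\qquad\Ln{U-r}{j}\le2\sqrt{jr}.
\]
\end{lemma}

\begin{proof}
The gamma integral gives $\bbE U^j=r(r+2)\cdots(r+2j-2)$, and the
arithmetic--geometric mean inequality yields the first bound. For $j\le r/4$ it
gives $\bbE U^{-j}=\{(r-2)(r-4)\cdots(r-2j)\}^{-1}\le(2/r)^j$. Finally, let $U'$
be a copy of $U$, with $U$, $U'$ and $Z$ independent. Both $U-U'$ and
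$2\sqrt U Z$ have characteristic function $(1+4t^2)^{-r/2}$. By Jensen's
inequality and the first bound, applied to $U$ and to $Z^2\sim\chi^2_1$,
\[
\Ln{U-r}{j}^2\le\Ln{U-U'}{j}^2=4\Ln{U}{j/2}\Ln{Z^2}{j/2}
\le4\Big(r+\frac j2\Big)\frac j2\le4jr .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:avg}
For any random symmetric $p\times p$ matrix $M$ and any even integer $q\ge2$,
\[
\Ln{M}{q}\le2e\Big(1+\frac pq\Big)\sup_{|v|=1}\Ln{v^TMv}{q},
\]
where the supremum is over nonrandom vectors.
\end{lemma}

\begin{proof}
Let $g,h\sim N_p(0,I_p)$, with $g$, $h$ and $M$ independent. Given $M$, choose a
unit eigenvector $u$ whose eigenvalue has modulus $\|M\|$. Then
$|Mh|\ge\|M\|\,|u^Th|$. Integrating over $g$ and then over $h$, we obtain
\[
\bbE\{(g^TMh)^q\mid M\}=\bbE Z^q\cdot\bbE(|Mh|^q\mid M)\ge(\bbE Z^q)^2\|M\|^q .
\]
Since $\bbE Z^q=1\cdot3\cdots(q-1)\ge(q/2)!\ge\{q/(2e)\}^{q/2}$, it follows that
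\[
\Ln{g^TMh}{q}\ge\frac{q}{2e}\Ln{M}{q}.
\]
On the other hand, $2g^TMh=x^TMx-y^TMy$, where $x=(g+h)/\sqrt2$ and
$y=(g-h)/\sqrt2$ are standard normal vectors independent of $M$. Use the
triangle inequality, condition on $x$, and apply Lemma~\ref{lem:chi} to
$|x|^2\sim\chi^2_p$. This gives
\[
\Ln{g^TMh}{q}\le\Ln{x^TMx}{q}\le(p+q)\sup_{|v|=1}\Ln{v^TMv}{q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:up}]
We work under the joint law. Put $d=\nu-p+1>0$, $k=n+d$ and
$q=2\lceil p/32\rceil$. Since $p\le n$ and $n\ge32$,
\[
p/16\le q\le2p\qquad\text{and}\qquad2q\le n/4\le k/4 .
\]
Fix a unit vector $v$, and let $a=v^TAv$ and $b=v^T\sg_0v$. By \eqref{post},
$v^TBv=a+bU$ with $U=\sum_i(v^TX_i)^2/b\sim\chi^2_n$. By Lemma~\ref{lem:iw},
$V=v^TBv/v^T\sg v$ has the $\chi^2_k$ distribution conditionally on the data,
and hence also unconditionally. This proves \eqref{key}, and so
\[
v^T(\sg-\sg_0)v=\frac{a-bd+b(U-n)-b(V-k)}{V}.
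\]
The Cauchy--Schwarz and triangle inequalities, together with
Lemma~\ref{lem:chi} for $j=2q$, give
\begin{align*}
\Ln{v^T(\sg-\sg_0)v}{q}
&\le\Ln{1/V}{2q}\big\{a+bd+b\Ln{U-n}{2q}+b\Ln{V-k}{2q}\big\}\\
&\le\frac2k\big\{a+bd+6b\sqrt{qk}\big\}\\
&\le\frac{2(\|A\|+d\|\sg_0\|)}{n}+12\|\sg_0\|\sqrt{\frac{2p}{n}} .
\end{align*}
The last bound does not depend on $v$. By Lemma~\ref{lem:avg},
\[
\cR(\sg_0,\pi)^{1/2}=\Ln{\sg-\sg_0}{2}\le\Ln{\sg-\sg_0}{q}
\le34e\sup_{|v|=1}\Ln{v^T(\sg-\sg_0)v}{q},
\]
which proves the theorem with $C=1600$.
\end{proof}

\end{document}
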